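# Spectral measures of filtrations and a conservation law for arbitrary weak geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hisamoto identified the limit of the spectral measures of a test configuration with the distribution, at any time, of the velocity of the associated geodesic ray. Finski extended this identity, at time zero, to bounded filtrations. We prove it at all times, for every filtration linearly bounded above on a birational graded linear series, and for every initial metric with absolutely continuous Monge–Ampère measure. For arbitrary initial metrics we give sharp two-sided bounds, and a necessary and sufficient condition for the identity at positive times. The main tool is a conservation law with no regularity hypothesis: along every weak geodesic of full mass, the joint distribution of the left and right velocities is the same at all interior times.

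## 1. Introduction

### 1.1 Known results

Take a test configuration of a polarized manifold $(X,L)$ of dimension $n$, with weights $\lambda_{k,j}$ in degree $k$. Let $u_t$ be its geodesic ray, starting at a smooth positive metric, and let $\mu_t$ be the Monge–Ampère measure of $u_t$. For normal test configurations, Hisamoto [H1] proved the conjecture of Witt Nyström [WN1] that

$$\lim_{k\to\infty}\frac{n!}{k^n}\sum_j\delta_{\lambda_{k,j}/k}=(\dot u_t)_*\mu_t\qquad\text{for every }t\ge0.\tag{1}$$

The limit on the left exists for general bounded multiplicative filtrations [BC]. Finski proved (1) **at $t=0$** for bounded filtrations of the section ring of an ample line bundle [F1], with a local refinement in [F2]. He then treated big line bundles, again at $t=0$, for rays starting at an equilibrium metric [F3, Theorem 1.7].

To pass from $t=0$ to $t>0$, Hisamoto uses the regularity of the ray of a test configuration together with the conservation of $(\dot u_t)_*\mu_t$. This conservation law is known for $C^1$ geodesics (Berndtsson [B]) and for endpoints with bounded Laplacian (Darvas [Da1]). Di Nezza and Lu [DL] extended it, and the resulting formula for the distance $d_p$, to two endpoints of finite entropy and bounded difference in a big and nef class. For the distance formula in big classes, see [DTT, §6].

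For general geodesics the left and right velocities can have different distributions [Le1, Example 5.4]. Lempert [Le2] therefore introduced a substitute invariant, defined by approximation. The known conservation laws do not cover rays of general filtrations: already on $\mathbb P^1$, such a ray can start at the Fubini–Study metric and have infinite entropy at every positive time (Example 8.2).

### 1.2 The main theorem

Let $X$ be a connected compact Kähler manifold of dimension $n$, and let $\theta$ be a smooth closed real $(1,1)$-form with big class. For $u\in\mathrm{PSH}(X,\theta)$, let $\mu_u$ be the non-pluripolar measure $(\theta+dd^cu)^n$, and put $m(u)=\mu_u(X)$. We write $\mu=\mu^{ac}+\mu^{s}$ for the Lebesgue decomposition with respect to a volume form, and $u\preceq v$ if $u\le v+C$ for some constant $C$.

Let $P(f)$ be the $\theta$-psh envelope of $f$, and put

$$P(u,v)=P(\min(u,v)),\qquad P[v](u)=\Big(\lim_{C\to\infty}P(v+C,u)\Big)^*.$$

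For $\phi\in\mathrm{PSH}(X,\theta)$ with $V:=m(\phi)>0$, put

$$\mathcal E_\phi=\{u\in \mathrm{PSH}(X,\theta):u\preceq\phi,\ m(u)=V\}.$$

For $\phi=P(0)$ this is the usual full mass class $\mathcal E(X,\theta)$.

For a geodesic $u_t$, write $\mu_t=\mu_{u_t}$, and let $\dot u_t^-\le\dot u_t^+$ be the one-sided derivatives in $t$. At a fixed interior time $t$, define

$$\xi_\lambda(x)=\text{the probability that a uniform random point of }[\dot u_t^-(x),\dot u_t^+(x)]\text{ is}\ \ge\lambda .$$

The interval may be a single point.

Now let $X$ be projective and let $\theta$ be the curvature of a smooth metric on a big line bundle $L$. A graded subalgebra $W\subset\bigoplus_kH^0(X,kL)$ is *birational* if, for all large $k$, $W_k$ defines a map that is birational onto its image. The full section ring is an example. Put

$$e(W)={\sup}^*\Big\{\tfrac1k\log|s|^2:\ k\ge1,\ s\in W_k,\ \sup_X|s|\le1\Big\},\qquad \phi=P[e(W)](P(0)).$$

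For the full section ring, $\phi=P(0)$.

A *filtration* of $W$ consists of decreasing, left-continuous, exhaustive and separated filtrations $\mathcal F^\lambda W_k$ such that $\mathcal F^\lambda W_k\cdot\mathcal F^{\lambda'}W_{k'}\subset\mathcal F^{\lambda+\lambda'}W_{k+k'}$. Let $\lambda_{k,j}$ be the jumping numbers, counted with multiplicity. We assume only that

$$\Lambda:=\sup_{k,j}\lambda_{k,j}/k<\infty .$$

For $\lambda<\Lambda$ put $W^\lambda_k=\mathcal F^{\lambda k}W_k$ and $e_\lambda=e(W^\lambda)$. Following Ross and Witt Nyström [RWN], the ray of $\mathcal F$ starting at $u_0\in\mathcal E_\phi$ is

$$u_t={\sup_{\lambda<\Lambda}}^*(\psi_\lambda+t\lambda)\quad(t>0),\qquad\psi_\lambda=P[e_\lambda](u_0).\tag{2}$$

In §6 we check that this is a geodesic ray, and that it is Hisamoto's ray in his setting.

**Theorem A.** The measures $\nu_k=n!\,k^{-n}\sum_j\delta_{\lambda_{k,j}/k}$ converge weakly to a measure $\nu$ of mass $V$. For every $u_0\in\mathcal E_\phi$ the following hold.

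1. If $\mu_0$ is absolutely continuous, then $\dot u_t^-=\dot u_t^+$ $\mu_t$-a.e. for every $t>0$, and
$$\nu=(\dot u_t^+)_*\mu_t\qquad\text{for every }t\ge0 .$$
2. In general, the measures $\nu^\pm=(\dot u_t^\pm)_*\mu_t$ do not depend on $t>0$. For all $\lambda\in\mathbb R$,
$$\nu[\lambda,\infty)\le\nu^+[\lambda,\infty)\le\mu_0(\dot u_0^+\ge\lambda)\le\nu[\lambda,\infty)+\mu_0^s(X).$$
3. For all $t>0$ and $\lambda\in\mathbb R$,
$$\int_X\xi_\lambda^n\,d\mu_t\ \le\ \nu[\lambda,\infty)\ \le\ \int_X\big(1-(1-\xi_\lambda)^n\big)\,d\mu_t .$$
4. Each of the identities $\nu=\nu^+$ and $\nu=\nu^-$ holds if and only if $\dot u_t^-=\dot u_t^+$ $\mu_t$-a.e. for one (equivalently, every) $t>0$.

Part 1 applies to the equilibrium metric $u_0=\phi$ of any smooth reference metric, so it contains (1). To my knowledge it is new for $t>0$ even when $L$ is ample, $u_0$ is smooth and positive, and $\mathcal F$ is a bounded filtration of the section ring. It also allows incomplete linear series, filtrations with no linear lower bound, and unbounded initial potentials with merely $L^1$ density.

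Part 4 says that, at positive times, (1) holds exactly when the derivative in it exists almost everywhere. On curves, part 3 is an exact formula for every initial metric. Both bounds in part 3, and the error term in part 2, are attained (Example 8.1).

### 1.3 The conservation law

In the next three statements $X$ is any connected compact Kähler manifold. In Theorems B and C, $\phi$ is any $\theta$-psh function of positive mass.

**Theorem B.** Let $(u_t)_{t\in I}$ be any geodesic in $\mathcal E_\phi$. The measure $(\dot u_t^-,\dot u_t^+)_*\mu_t$ on $\mathbb R^2$ is independent of $t$ in the interior $I^\circ$. If $0=\min I$, then
$$\mu_t(\dot u_t^+\ge\lambda)\le\mu_0(\dot u_0^+\ge\lambda)\qquad(t\in I^\circ,\ \lambda\in\mathbb R).$$

To my knowledge this is new already for bounded geodesics in a Kähler class.

**Theorem C.** Suppose in addition that $0=\min I$ and that $\mu_0$ is absolutely continuous. Then for every $t\in I^\circ$ we have $\dot u_t^-=\dot u_t^+$ $\mu_t$-a.e., and $(\dot u_t^+)_*\mu_t=(\dot u_0^+)_*\mu_0$.

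**Corollary D.** Let $p\ge1$, let $u_0,u_1\in\mathcal E^p(X,\theta)$, and let $u_t$ be the geodesic joining them. If $\mu_0$ is absolutely continuous, then
$$d_p(u_0,u_1)^p=\int_X|\dot u_t^+|^p\,d\mu_t\qquad(0\le t<1).$$

Here $d_p$ is normalized without a volume factor. Di Nezza and Lu ask when this formula holds [DL, Question 1.1]. Corollary D replaces finite entropy by absolute continuity at one endpoint. It needs no regularity at the other endpoint and no bound on $u_0-u_1$.

## 2. Preliminaries

We normalize $dd^c=\frac{i}{2\pi}\partial\bar\partial$. A relation between measures "on $E$" refers to their restrictions to $E$. We use the following known results, in which $u,v,v_j$ are $\theta$-psh.

* **(P1)** The measure $\mu_u$ does not charge pluripolar sets, and $\mu_{(1-c)u+cv}\ge c^n\mu_v$ for $0\le c\le1$. If $u=v$ on a plurifine open set, then $\mu_u=\mu_v$ on it. Unions of sets $\{f<g\}$, with $f,g$ quasi-psh, are plurifine open [BEGZ, §1].
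* **(P2)** If $v\le u$, then $\mu_v\le\mu_u$ on $\{u=v\}$ [DDL2, Lemma 4.5].
* **(P3)** If $v\preceq u$, then $m(v)\le m(u)$ [WN2].
* **(P4)** Let $v_j\to v$ in capacity, for instance monotonically. Then $\liminf m(v_j)\ge m(v)$. Suppose also that $m(v_j)\to m(v)$, and that $f_j,f\ge0$ are uniformly bounded and quasi-continuous with $f_j\to f$ in capacity. Then $\int f_j\,d\mu_{v_j}\to\int f\,d\mu_v$ [DDL3, Theorem 2.6].
* **(P5)** If $f$ is quasi-continuous and $P(f)\in\mathrm{PSH}(X,\theta)$, then $\mu_{P(f)}$ is carried by $\{P(f)=f\}$ [DDL3, Theorem 2.7]. If $f$ is smooth, this measure has bounded density [DT].
* **(P6)** If $v\preceq u$, then $\psi=P[v](u)$ satisfies $m(\psi)=m(v)$ and $\mu_\psi\le\mathbf 1_{\{\psi=u\}}\mu_u$ [DDL1, §2 and Theorem 3.8].
* **(P7)** (Domination.) If $u\preceq v\preceq u$, $m(u)>0$, and $v\le u$ $\mu_u$-a.e., then $v\le u$ [DDL1, Proposition 3.11].
* **(P8)** If $u\in\mathcal E_\phi$, $v\preceq\phi$ and $m(v)>0$, then $P(u,v)\not\equiv-\infty$ and $m(P(u,v))=m(v)$. This follows from [DDL2, Lemma 5.1 and Theorem 5.4] and (P3).
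* **(P9)** If $f,g$ are bounded differences of quasi-psh functions, then
$$\int_X f\,dd^cg\wedge(\theta+dd^cu)^{n-1}=\int_X g\,dd^cf\wedge(\theta+dd^cu)^{n-1},$$
where the products are differences of non-pluripolar products [X], [DDL3, Chapter 4].

### Geodesics

A *subgeodesic* on an interval $I$ is a family $v_t\in\mathrm{PSH}(X,\theta)$, convex in $t\in I$, such that $(x,z)\mapsto v_{\log|z|^2}(x)$ is $\theta$-psh over $\{\log|z|^2\in I^\circ\}$. One may equally use a strip with $t=\operatorname{Re}\tau$, so affine changes of time are allowed.

A subgeodesic $u$ is a *geodesic* if, on each $[a,b]\subset I$, it dominates every subgeodesic $v$ with $v_a\le u_a$ and $v_b\le u_b$.

We recall three standard facts.

* **Gluing.** Let $u$ be a subgeodesic and let $v$ be as just described. Replacing $u$ by $\max(u,v)$ on $[a,b]$ gives a subgeodesic. Indeed, $v$ lies below the chord joining $u_a$ and $u_b$. The chord is upper semicontinuous, so the usual gluing lemma for psh functions applies.
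* **Existence.** Any $u_0,u_1\in\mathcal E_\phi$ are joined by a unique geodesic, the envelope of the subgeodesics with smaller endpoints. It lies between $P(u_0,u_1)$ and $\max(u_0,u_1)$, hence in $\mathcal E_\phi$ by (P3) and (P8).
* **Decreasing limits.** If endpoints in $\mathcal E_\phi$ decrease to $u_0,u_1\in\mathcal E_\phi$, then the geodesics decrease to $u$. Indeed, their limit is a subgeodesic that is $\ge u$ and has the same endpoints.

For a subgeodesic $u$, convexity shows that the pluripolar set $S=\{u_t=-\infty\}$ is independent of $t\in I^\circ$. For $x\notin S$, the function $t\mapsto u_t(x)$ is finite and convex on $I$. Velocities are defined on $X\setminus S$, and sets described by velocities are understood as subsets of $X\setminus S$. At a left endpoint we allow $\dot u^+=-\infty$.

We shall use the one-sided Legendre transforms

$$r_t^\lambda=\inf_{s\in I,\ s\ge t}\big(u_s-\lambda(s-t)\big),\qquad l_t^\lambda=\inf_{s\in I,\ s\le t}\big(u_s-\lambda(s-t)\big).$$

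They are $\le u_t$, concave in $\lambda$, and convex in $t$. By Kiselman's minimum principle [De, Theorem I.7.5], each is $\theta$-psh or identically $-\infty$. Outside $S$, and whenever the relevant velocity is defined, convexity gives

$$\{r_t^\lambda=u_t\}=\{\dot u_t^+\ge\lambda\},\qquad\{l_t^\lambda=u_t\}=\{\dot u_t^-\le\lambda\}.\tag{3}$$

Such descriptions of level sets of the velocity appear in [H1] and [Da2].

If $I=[a,b]$ and $u$ is a geodesic in $\mathcal E_\phi$, then $t\mapsto r_t^\lambda$ and $t\mapsto l_t^\lambda$ are subgeodesics. Both are at least $P(u_a,u_b)-|\lambda|(b-a)$. For the joint plurisubharmonicity of $r^\lambda$, apply Kiselman's principle in the variable $\sigma$ to

$$u_{\operatorname{Re}\sigma}(x)-\lambda\operatorname{Re}(\sigma-\tau)\qquad\text{on the convex tube }\{a<\operatorname{Re}\tau<\operatorname{Re}\sigma<b\}.$$

The case of $l^\lambda$ follows by reversing time.

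## 3. Conservation of contact mass

The first step is an infinitesimal form of the convexity of the Monge–Ampère energy along subgeodesics [BBGZ]. We need it without any assumption of finite energy.

**Proposition 3.1.** Let $u,w$ be geodesics in $\mathcal E_\phi$ on $[0,1]$. Assume that $u_i-A\le w_i\le u_i$ for $i=0,1$ and some constant $A$. Then
$$F(t)=\int_X(u_t-w_t)\,d\mu_{u_t}$$
is concave on $[0,1]$.

*Proof.* The geodesic property gives $u_t-A\le w_t\le u_t$ for all $t$.

*Step 1.* Assume that $|u_1-u_0|\le C$ and $|w_1-w_0|\le C$ for some $C>0$. The subgeodesic $\max(u_0-Ct,\ u_1+C(t-1))$ is defined on $\mathbb R$ and agrees with $u$ at $t=0,1$. Gluing $u$ into it extends $u$ to a subgeodesic on $\mathbb R$, with slope $-C$ for $t<0$ and slope $C$ for $t>1$. Extend $w$ in the same way. Both extensions are $C$-Lipschitz in $t$. By (P4), $F$ is continuous.

Put $t=\log|z|^2$ and $\gamma=2\log(1+|z|^2)-t=|t|+O(1)$. The functions

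$$\Phi=u_t-C\gamma,\qquad\Psi=w_t-C\gamma$$

are bounded above. They therefore extend to $\Omega$-psh functions on $Y=X\times\mathbb P^1$, where $\Omega=\theta+2C\omega_{FS}$ has big class. Their difference is bounded. Write $\Omega_\Phi=\Omega+dd^c\Phi$.

We claim that $\Omega_\Phi^{n+1}=0$ over $0<t<1$. Let $\kappa=\max(0,t(1-t))$, and let $Q$ be the $\Omega$-psh envelope of $\Phi+\kappa$. Then $Q$ is rotation invariant and $\Phi\le Q\le\Phi+\kappa$. Thus $Q+C\gamma$ is a subgeodesic equal to $u$ outside $(0,1)$. Since $u$ is a geodesic, $Q=\Phi$. The claim now follows from (P5) on $Y$.

Let $\chi(t)\ge0$ be smooth with compact support in $(0,1)$. By (P9) on $Y$,

$$\int_Y(\Phi-\Psi)\,dd^c\chi\wedge\Omega_\Phi^n=\int_Y\chi\,\big(\Omega_\Phi^{n+1}-\Omega_\Psi\wedge\Omega_\Phi^n\big)\le0 .$$

The left side equals $\int\chi''F\,dt$. Indeed, $dd^c\chi=\chi''\,dt\wedge d\arg z/2\pi$, and wedging with a top-degree form from the base computes $\Omega_\Phi^n$ fibre by fibre. This last fact is clear for smooth local potentials. It extends to bounded ones by Bedford–Taylor convergence. For an arbitrary local potential $h$, apply it to $\max(h,-j)$ on $\{h>-j\}$ and let $j\to\infty$.

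Hence $F''\le0$ as a distribution, and $F$ is concave.

*Step 2.* In general, replace the endpoints by $\max(u_i,\phi-j)$ and $\max(w_i,\phi-j)$. Each differs from $\phi$ by a bounded function, so Step 1 applies to the resulting geodesics $u^j,w^j$. These decrease to $u,w$ and satisfy $u^j-A\le w^j\le u^j$. All masses equal $V$. By (P4), the corresponding concave functions converge pointwise to $F$. ∎

**Theorem 3.2.** Let $u$ be a geodesic in $\mathcal E_\phi$ on $I$, and let $v\le u$ be any subgeodesic on $I$. Put
$$c(t)=\mu_t(\{v_t=u_t\}).$$
Then $c(t)\le c(s)$ for all $t\in I^\circ$ and $s\in I$. In particular, $c$ is constant on $I^\circ$.

*Proof.* Let $s\ne t$. After restricting $I$ and making an affine change of time, possibly reversing it, we may assume $I=[0,1]$, $s=0$ and $0<t<1$.

For $\varepsilon>0$, let $w$ be the geodesic from $w_0=\max(v_0,u_0-\varepsilon)$ to $w_1=u_1$. Comparing endpoints gives

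$$\max\big(v_t,\ u_t-\varepsilon(1-t)\big)\le w_t\le u_t .$$

So $u_t-w_t$ is at most $\varepsilon(1-t)$, and it vanishes on $\{v_t=u_t\}$. Since $F(1)=0$, Proposition 3.1 gives

$$\varepsilon(1-t)\,\mu_t(v_t<u_t)\ \ge\ F(t)\ \ge\ (1-t)F(0)=(1-t)\int_X\min(u_0-v_0,\varepsilon)\,d\mu_0 .$$

Divide by $\varepsilon(1-t)$ and let $\varepsilon\to0$. We obtain $V-c(t)\ge V-c(0)$. ∎

**Proof of Theorem B.** We may restrict to a compact interval. For $\alpha,\beta\in\mathbb R$, apply Theorem 3.2 to the subgeodesic $v=\frac12(l^\alpha+r^\beta)\le u$. By (3), its contact set is $\{\dot u_t^-\le\alpha,\ \dot u_t^+\ge\beta\}$, up to a pluripolar set. The $\mu_t$-measure of this set is therefore independent of the interior time $t$. These quadrants determine a finite measure on $\mathbb R^2$, which proves the first assertion. For the second, apply Theorem 3.2 to $v=r^\lambda$ with $s=0$. ∎

## 4. Absolutely continuous parts on contact sets

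For $v\le u$, equality in (P2) is known when $u$ has bounded Laplacian [DT], and when $u$ has finite entropy in a big and nef class [DL]. The next proposition implies it whenever $\mu_u$ is absolutely continuous.

**Proposition 4.1.** For all $u,v\in\mathrm{PSH}(X,\theta)$, we have $\mu_u^{ac}=\mu_v^{ac}$ on $\{u=v\}$.

The proof combines two known results.

* The mixed Monge–Ampère inequality of Kołodziej and Dinew [Di]. If $u$ is bounded and psh, $\beta$ is a constant Kähler form, and $(dd^cu)^n\ge g\beta^n$ with $0\le g\in L^1_{loc}$, then $dd^cu\wedge\beta^{n-1}\ge g^{1/n}\beta^n$.
* The theorem of Ambrosio, Ponce and Rodiac [APR]. If $f\in L^1_{loc}$ and $\Delta f$ is a locally finite measure, then $(\Delta f)^{ac}=0$ a.e. on $\{f=0\}$.

*Proof.* The statement is local. After adding a local potential of $\theta$ and truncating, we may assume by (P1) that $u,v$ are bounded psh functions on a ball.

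Let $\beta=dd^c|z|^2$ and write $((dd^cu)^n)^{ac}=g_u\beta^n$. Let $H_u$ be the density of the absolutely continuous part of the matrix of measures $(u_{i\bar j})$. We first show that $g_u=\det H_u$ a.e.; compare [Bl].

The complex Hessian of the mollification $u*\rho_\varepsilon$ dominates $H_u*\rho_\varepsilon$, which tends to $H_u$ a.e. Bedford–Taylor convergence and Fatou's lemma give $g_u\ge\det H_u$.

Conversely, apply the mixed inequality to the constant form defined by a positive Hermitian matrix $A$ with $\det A=1$. Taking absolutely continuous parts gives

$$\tfrac1n\operatorname{tr}(A^{-1}H_u)\ge g_u^{1/n}\quad\text{a.e.}$$

The infimum of the left side over a countable dense set of such $A$ is $(\det H_u)^{1/n}$. Thus $g_u=\det H_u$, and likewise $g_v=\det H_v$.

Finally, apply [APR] to $u-v$ after a complex linear change of coordinates. For each $A$ it gives $\operatorname{tr}(A^{-1}(H_u-H_v))=0$ a.e. on $\{u=v\}$. Finitely many of the matrices $A^{-1}$ span the Hermitian matrices. So $H_u=H_v$, and hence $g_u=g_v$, a.e. on that set. ∎

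## 5. Jumps of the velocity

The next lemma shows that a jump of the velocity across $\lambda$ forces the transforms $l^\lambda$ and $r^\lambda$ to carry mass.

**Lemma 5.1.** Let $u$ be a subgeodesic and $t\in I^\circ$. Then
$$\mu_{l_t^\lambda}\ge(1-\xi_\lambda)^n\mu_t,\qquad \mu_{r_t^\lambda}\ge\mathbf 1_{\{\dot u_t^+>\lambda\}}\,\xi_\lambda^n\,\mu_t,$$
whenever the potential on the left is not identically $-\infty$.

*Proof.* The second inequality is the first one with time reversed. To prove the first, write $l^\lambda=l_t^\lambda$. For any $\beta$, the set

$$N_\beta=\{\dot u_t^+<\beta\}=\bigcup_{h>0,\ t+h\in I}\{u_{t+h}<u_t+\beta h\}$$

is plurifine open, and $l^\beta=u_t$ on it. By (P1), $\mu_{l^\beta}=\mu_t$ on $N_\beta$. This proves the inequality on $N_\lambda$. It is trivial on $\{\dot u_t^-\ge\lambda\}$, where $\xi_\lambda=1$.

It remains to treat $Z=\{\dot u_t^-<\lambda\le\dot u_t^+\}$. For rational numbers $\alpha<\lambda<\beta$, put

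$$c=\frac{\lambda-\alpha}{\beta-\alpha},\qquad K=\{\dot u_t^-\le\alpha\}\cap N_\beta .$$

Suppose $K\neq\emptyset$. On $K$ we have $l^\alpha=l^\lambda=l^\beta=u_t$, so none of these functions is identically $-\infty$. By concavity, $g=(1-c)l^\alpha+c\,l^\beta\le l^\lambda$, with equality on $K$. Then (P2) and (P1) give

$$\mu_{l^\lambda}\ge\mu_g\ge c^n\mu_{l^\beta}=c^n\mu_t\qquad\text{on }K .$$

There are countably many pairs $(\alpha,\beta)$, so $\mu_{l^\lambda}\ge(\sup_{\alpha,\beta}c^n\mathbf 1_K)\,\mu_t$. At a point of $Z$, let $\alpha\downarrow\dot u_t^-$ and $\beta\downarrow\dot u_t^+$. Then $c$ tends to $(\lambda-\dot u_t^-)/(\dot u_t^+-\dot u_t^-)=1-\xi_\lambda$. ∎

Now let $u$ be a geodesic in $\mathcal E_\phi$ with $0=\min I$, and let $t\in I^\circ$. Put $D_\lambda=\{\dot u_0^+\ge\lambda\}$. We have $P(u_0,u_t)\preceq l_t^\lambda\le u_t$, so $m(l_t^\lambda)=V$. On $D_\lambda$ we have $\dot u_t^-\ge\lambda$, so $\xi_\lambda=1$ there. Applying Lemma 5.1 on the complement of $D_\lambda$ gives

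$$\mu_{l_t^\lambda}(D_\lambda)\le\int_X\big(1-(1-\xi_\lambda)^n\big)\,d\mu_t .\tag{4}$$

We also record the pointwise inequalities

$$\mathbf 1_{\{\dot u_t^-\ge\lambda\}}\ \le\ \xi_\lambda^n\ \le\ 1-(1-\xi_\lambda)^n\ \le\ \mathbf 1_{\{\dot u_t^+\ge\lambda\}} .\tag{5}$$

In the first and in the last of these, the difference of the two sides has integral $(\dot u_t^+-\dot u_t^-)/(n+1)$ with respect to $d\lambda$.

**Proof of Theorem C.** We have $l_t^\lambda=u_0+\lambda t$ on $D_\lambda$. Proposition 4.1, then (4), (5) and Theorem B, give

$$\mu_0^{ac}(D_\lambda)\le\mu_{l_t^\lambda}(D_\lambda)\le\int_X\big(1-(1-\xi_\lambda)^n\big)d\mu_t\le\mu_t(\dot u_t^+\ge\lambda)\le\mu_0(D_\lambda).$$

If $\mu_0=\mu_0^{ac}$, all of these are equalities, for every $\lambda$. The last equality shows that $\dot u_0^+$ is finite $\mu_0$-a.e. and that $(\dot u_t^+)_*\mu_t=(\dot u_0^+)_*\mu_0$. Integrating the difference in the third one with respect to $\lambda$ gives $\int_X(\dot u_t^+-\dot u_t^-)\,d\mu_t=0$. ∎

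## 6. Proof of Theorem A

### 6.1 The limit measure

This step follows [BC] and [H1]. For every birational graded linear series $W'$,

$$\lim_{k\to\infty} n!\,k^{-n}\dim W'_k=m(e(W'))>0 .\tag{6}$$

The limit exists and is positive by [LM, §2.3], and its value is the main theorem of [H2]. By (P6), $V=m(\phi)=m(e(W))$. By (P5) and (P6), $\mu_\phi$ has bounded density, so $u_0=\phi$ satisfies the hypothesis of part 1.

*The series $W^\lambda$ is birational for $\lambda<\Lambda$.* Choose $\lambda'>\lambda$ and $0\ne s\in\mathcal F^{\lambda'd}W_d$. Choose $k_0$ such that $W_r$ is birational for $r\ge k_0$. Write $k=qd+r$ with $k_0\le r<k_0+d$. Then $s^qW_r\subset\mathcal F^{\lambda'k-C}W_k$, with $C$ independent of $k$. Hence $s^qW_r\subset W_k^\lambda$ for large $k$.

*The family $e_\lambda$ is nonincreasing and concave in $\lambda$.* Monotonicity is clear. Multiplying powers of sections gives $e_{(1-c)\alpha+c\beta}\ge(1-c)e_\alpha+c\,e_\beta$ for $\alpha<\beta<\Lambda$ and rational $c\in(0,1)$. For real $c$, approximate $c$ from above and use monotonicity.

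Put $M(\lambda)=m(e_\lambda)$ for $\lambda<\Lambda$, and $M(\lambda)=0$ otherwise. Every section of $W$ lies in some $W^\lambda$, so $e_\lambda$ increases a.e. to $e(W)$ as $\lambda\to-\infty$. By (P3) and (P4), $M(\lambda)\to V$ as $\lambda\to-\infty$.

By (6), $\nu_k(\mathbb R)\to V$, and $\nu_k[\lambda,\infty)\to M(\lambda)$ for $\lambda\ne\Lambda$. So $\nu_k$ converges, against bounded continuous functions, to the measure $\nu$ of mass $V$ defined by

$$\nu[\lambda,\infty)=\lim_{\lambda'\uparrow\lambda}M(\lambda').\tag{7}$$

### 6.2 The ray

The next lemma adapts the Legendre correspondence of [RWN] to arbitrary initial points in $\mathcal E_\phi$.

**Lemma 6.1.** Formula (2) defines a geodesic in $\mathcal E_\phi$ on $[0,\infty)$, and
$$u_{t+h}\le u_t+\Lambda h\qquad(t,h\ge0).\tag{8}$$
For $\lambda<\Lambda$ we have $\psi_\lambda=\inf_{t\ge0}(u_t-\lambda t)$. The measure $\mu_{\psi_\lambda}$ has mass $M(\lambda)$ and is carried by $D_\lambda$, and $\psi_\lambda=u_0$ on $D_\lambda$.

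*Proof.* By (P8), $v_\lambda=P(e_\lambda,u_0)$ has mass $M(\lambda)$. For $C\ge0$ we have $P(v_\lambda+C,u_0)=P(e_\lambda+C,u_0)$, so $\psi_\lambda=P[v_\lambda](u_0)$. By (P6), $\mu_{\psi_\lambda}$ has mass $M(\lambda)$ and is carried by $\{\psi_\lambda=u_0\}$. The functions $\psi_\lambda\le u_0$ inherit monotonicity and concavity in $\lambda$ from $e_\lambda$.

For $t>0$ let $g_t=\sup_{\lambda<\Lambda}(\psi_\lambda+t\lambda)$. Its upper semicontinuous regularization in $(x,z)$ is $\theta$-psh and equals $g$ almost everywhere. For a.e. $x$, these two convex functions of $t$ agree for a.e. $t$, hence for all $t>0$. So the slices of the joint regularization are the functions $u_t$.

Inequality (8) follows from $\lambda<\Lambda$ and $\psi_\lambda\le u_0$. It implies convexity up to $t=0$, so $u$ is a subgeodesic on $[0,\infty)$. Since $\psi_\lambda\preceq u_t\preceq u_0$ and $M(\lambda)\to V$, we have $u_t\in\mathcal E_\phi$.

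Legendre duality in one variable gives $\psi_\lambda=\inf_t(u_t-\lambda t)=r_0^\lambda$ almost everywhere. Both sides are $\theta$-psh, so they agree everywhere. By (3), $\{\psi_\lambda=u_0\}=D_\lambda$ outside $S$.

It remains to prove the geodesic property. Let $\tilde u\ge u$ be obtained by gluing in a competitor on an interval $[a,b]$. Then $\tilde u_t=u_t$ for $t=0$ and for $t\ge b$. For $\lambda<\Lambda$, the $\theta$-psh function $\tilde\psi_\lambda=\inf_t(\tilde u_t-\lambda t)$ satisfies $\psi_\lambda\le\tilde\psi_\lambda\le u_0$. By (8),

$$\tilde\psi_\lambda\le\inf_{h\ge0}\big(u_{b+h}-\lambda(b+h)\big)\le\psi_\lambda+(\Lambda-\lambda)b .$$

Since $\mu_{\psi_\lambda}$ is carried by $\{\psi_\lambda=u_0\}$, (P7) gives $\tilde\psi_\lambda=\psi_\lambda$. Outside $S$, the slopes of $\tilde u$ are at most $\Lambda$. Legendre duality there gives $\tilde u_t=\sup_{\lambda<\Lambda}(\tilde\psi_\lambda+\lambda t)\le u_t$ for $t>0$. Hence $\tilde u=u$. ∎

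In Hisamoto's setting, take his initial metric as the reference metric, so that $u_0=0$. Then $\mu_{e_\lambda}$ is carried by $\{e_\lambda=0\}$, by [RWN] (see [H1, §4.1]). By (P7), $P(e_\lambda+C,0)=e_\lambda$ for all $C\ge0$. So $\psi_\lambda=e_\lambda$, and (2) is his ray.

### 6.3 Conclusion

*Part 3.* Let $\lambda<\Lambda$ and $t>0$. By Lemma 6.1,

$$\psi_\lambda+\lambda t\le r_t^\lambda\le\psi_\lambda+\Lambda t,\qquad \psi_\lambda+\lambda t\le l_t^\lambda\le u_0+\lambda t .$$

The first chain gives $m(r_t^\lambda)=M(\lambda)$. The second consists of equalities on $D_\lambda$, so (P2) gives $\mu_{l_t^\lambda}(D_\lambda)\ge\mu_{\psi_\lambda}(D_\lambda)=M(\lambda)$. Lemma 5.1 and (4) now yield

$$\int_{\{\dot u_t^+>\lambda\}}\xi_\lambda^n\,d\mu_t\le M(\lambda)\le\int_X\big(1-(1-\xi_\lambda)^n\big)d\mu_t .$$

As $\lambda'\uparrow\lambda$, both $\xi_{\lambda'}$ and $\mathbf 1_{\{\dot u_t^+>\lambda'\}}\xi_{\lambda'}$ tend to $\xi_\lambda$. Taking left limits and using (7) proves part 3 for $\lambda\le\Lambda$. For $\lambda>\Lambda$ all terms vanish, by (8).

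*Part 2.* Theorem B gives the independence of $t$ and the middle inequality. The first inequality follows from part 3 and (5). For $\lambda<\Lambda$, Proposition 4.1 and Lemma 6.1 give

$$\mu_0^{ac}(D_\lambda)\le\mu_{\psi_\lambda}(D_\lambda)=M(\lambda).$$

Taking left limits gives the last inequality for $\lambda\le\Lambda$. For $\lambda>\Lambda$ the set $D_\lambda$ is empty.

*Part 4.* Fix $t>0$. If $\dot u_t^-=\dot u_t^+$ $\mu_t$-a.e., then all four terms of (5) agree $\mu_t$-a.e., and part 3 gives $\nu=\nu^-=\nu^+$.

Conversely, suppose $\nu=\nu^+$. By part 3, the last inequality in (5) becomes an equality after integration against $\mu_t$, for every $\lambda$. Integrating the difference in $\lambda$ gives $\int_X(\dot u_t^+-\dot u_t^-)\,d\mu_t=0$. If $\nu=\nu^-$, use the first inequality in (5) in the same way.

*Part 1.* This follows from parts 2 and 4, since $\mu_0^s=0$. ∎

## 7. Proof of Corollary D

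We use two known properties of $d_p$ in a big class [G], [DTT, §6]. It is continuous along decreasing sequences in $\mathcal E^p$. For endpoints of the form $P(f)$ with $f$ smooth, it satisfies $d_p^p=\int_X|\dot u_0^+|^p\,d\mu_0$.

After subtracting a common constant from $u_0$ and $u_1$, choose smooth functions $f_i^j\le0$ decreasing to $u_i$. Let $u^j$ be the geodesic joining the potentials $u_i^j=P(f_i^j)$. Then $u^j$ decreases to $u$.

Let $\sigma$ and $\sigma_j$ be the velocity distributions of $u$ and $u^j$ given by Theorem C. By (P5), and Theorem C applied from both ends, $\sigma_j$ can be computed at any time in $[0,1]$. It suffices to prove that $\int|\lambda|^p\,d\sigma_j\to\int|\lambda|^p\,d\sigma$.

Fix $t\in(0,1)$ and a bounded, continuous, nondecreasing function $g\ge0$. For small $h>0$, convexity gives

$$\int_X g\Big(\frac{u_t^j-u_{t-h}^j}h\Big)d\mu_{u_t^j}\le\int g\,d\sigma_j\le\int_X g\Big(\frac{u_{t+h}^j-u_t^j}h\Big)d\mu_{u_t^j}.$$

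Let $j\to\infty$ using (P4), and then let $h\to0$ using Theorem C. This shows that $\sigma_j\to\sigma$ weakly.

To control the tails, let $\lambda>0$ and put $q=\frac12(u_0^j+P(0)-\lambda)$. The initial velocity of $u^j$ is at most $u_1^j-u_0^j\le P(0)-u_0^j$. Where it exceeds $\lambda$, we therefore have $u_0\le u_0^j<q$. The comparison principle in $\mathcal E(X,\theta)$ [BEGZ, §2] states that $\mu_q(u_0<q)\le\mu_0(u_0<q)$. Together with (P1), it gives

$$\sigma_j(\lambda,\infty)\le2^n\mu_q(u_0<q)\le2^n\mu_0\big(u_0<P(0)-\lambda/2\big).$$

The same argument at $t=1$ bounds $\sigma_j(-\infty,-\lambda)$ in terms of $u_1$. These bounds do not depend on $j$. They are integrable against $\lambda^{p-1}d\lambda$, because $u_0,u_1\in\mathcal E^p$. Dominated convergence completes the proof. ∎

## 8. Examples

**Example 8.1 (sharpness).** Let $X=\mathbb P^n$ and $L=\mathcal O(1)$. A bounded torus-invariant psh metric is a convex function $G$ of $x=(\log|z_i|^2)_i$ whose Legendre transform $G^*$ is bounded on the standard simplex $\Sigma$. Give the monomial $z^m$ the weight $\langle\ell,m\rangle$, where $\ell\in\mathbb Z^n$. The usual toric dictionary identifies the metric $\psi_\lambda$ with

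$$\sup\{\langle x,y\rangle-G^*(y):\ y\in\Sigma,\ \langle\ell,y\rangle\ge\lambda\}.$$

So the ray is $G(x+t\ell)$, and $\nu$ is the image of $n!\,dy|_\Sigma$ under $\ell$.

Take $G=\max(0,x_1,\dots,x_n)$, with $\ell=(1,0,\dots,0)$ or $\ell=(1,\dots,1)$. In both cases $\mu_t$ is the Haar measure on the torus $\{x=-t\ell\}$, where $\dot u_t^-=0$ and $\dot u_t^+=1$. For $0\le\lambda\le1$ we get $\xi_\lambda=1-\lambda$, while $\nu[\lambda,\infty)$ equals $(1-\lambda)^n$ in the first case and $1-\lambda^n$ in the second. So both bounds in part 3 of Theorem A are attained.

Here $(\dot u_0^+)_*\mu_0=\delta_1\neq\nu$. Thus continuity of the initial metric alone, which the introduction of [F3] allows, does not suffice for (1), even at $t=0$. Compare [Le1, Example 5.4].

Finally, let $n=1$ and $\ell=1$, and let $G'$ be smooth except for one jump from $\alpha$ to $\beta$. Then

$$\nu^+[\beta,\infty)-\nu[\beta,\infty)=\beta-\alpha=\mu_0^s(X).$$

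So the error term in part 2 is attained.

**Example 8.2 (infinite entropy at all positive times).** Let $X=\mathbb P^1$ and $L=\mathcal O(1)$. Let $\theta$ be the Fubini–Study form and $u_0=0$. Choose disjoint closed round discs $B_i$, $i\ge1$, with centres $p_i$ and areas $a_i$, where $\sum a_i<\frac12$. For $\lambda\le0$ put

$$\mathcal F^{\lambda k}H^0(X,kL)=\{s:\ \operatorname{ord}_{p_i}s\ge ka_i(1+i\lambda)\ \text{for all }i\},$$

and put $\mathcal F^{\lambda k}=0$ for $\lambda>0$. This is a bounded filtration with $\Lambda=0$.

For $\lambda<0$, only finitely many of the numbers $b_i=a_i\max(0,1+i\lambda)$ are nonzero. Testing with products of linear forms shows that $e_\lambda$ has logarithmic poles of weight $b_i$ at $p_i$ and is otherwise bounded.

In a standard coordinate $z$ centred at $p_i$, put $x=\log|z|^2$ and $h(x)=\log(1+e^x)$. Consider the function that vanishes outside the discs and equals

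$$\sup_{b_i\le y\le1}\big(xy-h^*(y)\big)-h(x)\qquad\text{on }B_i .$$

It is $\theta$-psh, it has the same poles as $e_\lambda$, and its measure is carried by its zero set. By (P7) it equals $\psi_\lambda$. Hence, in the interior of $B_i$,

$$u_t+h=\sup_{0\le y\le1}\Big(xy-h^*(y)+\frac ti\min\big(0,\ y/a_i-1\big)\Big).$$

On the disc $B_i'=\{h'(x+t/(ia_i))<a_i\}$, this equals $h(x+t/(ia_i))-t/i$. So $\mu_t(B_i')=a_i$, while $B_i'$ has area at most $2a_ie^{-t/(ia_i)}$. By Jensen's inequality, $B_i'$ contributes at least $t/i-a_i\log2$ to the entropy of $\mu_t$. The sum diverges for every $t>0$.

Thus the finite entropy conservation law of [DL] applies to no subsegment of this ray, whereas Theorem A gives (1) at all times.
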